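\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\newcommand{\eps}{\varepsilon}

\title{Heavy-tailed random walks, first passages and\\ hidden large deviations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk with regularly varying steps obeys a sequence of large deviation principles in Skorohod space, the $j$th of which is carried by paths with $j$ jumps. We give a short proof of this theorem of Bernhard and Das under its original hypotheses. Kolmogorov's inequality and a first passage argument take the place of exponential inequalities and Karamata's theorem, and one conditional weak limit gives both the upper and the lower bound. The proof also shows that the principle for any one value of $j$ implies it for all the others.
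\end{abstract}

\section{Introduction}

In heavy-tailed models of insurance claims, network traffic and queues, rare events are usually caused by a few exceptional observations \citep{EKM,Resnick}. For a random walk $S_n=Z_1+\dots+Z_n$ with iid regularly varying steps, the basic instance is the \emph{principle of one large jump}, which goes back to \citet{Nagaev}: on a sufficiently large scale $\lambda_n$,
\[
 \P(|S_n|>\lambda_n)\sim a_n:=n\P(|Z_1|>\lambda_n).
\]
Deviations of whole trajectories were studied by \citet{Pinelis}. Later \citet{HLMS} proved that the law of the path $Y_n=(S_{\lfloor nt\rfloor}/\lambda_n)_{t\in[0,1]}$, divided by $a_n$, converges to a measure on step functions with a single jump.

Events that need several jumps are invisible in this limit. To see them one removes the set $\D_{\le j-1}$ of step functions with fewer than $j$ jumps from the Skorohod space $\D$, as in \citet{LRR}. The main theorem of \citet[Theorem 3.5 of the arXiv version]{BD} is the resulting sequence of \emph{hidden large deviation principles}
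\begin{equation}\label{eq:intro}
 a_n^{-j}\,\P(Y_n\in\cdot\,)\to\mu_j\quad\text{in }\M(\D\setminus\D_{\le j-1}),\qquad j\ge1,
\end{equation}
for every tail index $\alpha>0$ and a wide class of scales. For $\alpha>1$ and $\lambda_n=n$, such results had been obtained in the 2016 preprint of \citet{RBZ}, first for L\'evy processes and then for random walks by Poisson subordination. \citet{DTW} reach limit theorems of this type through Laplace functionals and hidden regular variation of point processes. \citet{WR} treat stochastic difference equations with $\alpha>1$, by comparison with a system driven only by the largest steps.

The hard part of \eqref{eq:intro} is to show that the small steps imitate a jump only with probability $o(a_n^j)$. For $j=1$, \citet{HLMS} use the Fuk--Nagaev inequality. For general $j$, \citet{BD} use Bernstein's inequality with a cut-off at a fractional power of $\lambda_n$. Both arguments then estimate truncated moments in three regimes, using Karamata's theorem, and prove the upper and lower bounds separately by enlarging and shrinking sets.

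In this paper we prove \eqref{eq:intro} without these tools. A walk whose steps are at most $\eps$ in size can get beyond distance $2k\eps$ only by travelling a distance $\eps$ afresh $k$ times. A crude polynomial rate in the weak law of large numbers is therefore raised to the power $k$, and $k$ is at our disposal. What remains is an ordinary weak limit, conditional on there being exactly $j$ large steps. The background is collected in Section~\ref{sec:background}, and the result is stated and proved as Theorem~\ref{thm:main} in Section~\ref{sec:hld}.

The ingredients are classical. The first passage argument is the one behind the inequality of \citet{HJ}; it is also the usual proof that a L\'evy process with bounded jumps has all moments \citep[Chapter I]{Protter}. The three-way split by the number of steps above a fixed multiple of $\lambda_n$, and the estimate of the remainder in the middle case, appear for $j=1$ in the proof of Lemma 2.1 of \citet{HLMS}. Counting large steps is also the plan of \citet{BD}. Our contribution is to combine these ideas so that a rate in the weak law is the only estimate needed. In Section~\ref{sec:general} we show that this rate is also necessary, which makes all levels of \eqref{eq:intro} equivalent. Section~\ref{sec:conclusion} concludes.

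\section{Notations and background}\label{sec:background}

The spaces, the metric and the mode of convergence are those of \citet{BD}.

\subsection{Basic notations}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.11\textwidth}p{0.81\textwidth}}
$S_n$, $M_n$ & The walk $S_n=Z_1+\dots+Z_n$, with $S_0=0$, and its maximum $M_n=\max_{m\le n}|S_m|$.\\
$\D$ & Real c\`adl\`ag functions on $[0,1]$, with supremum norm $\|\cdot\|$.\\
$d$ & The $J_1$ metric $d(f,g)=\inf_\phi\|f-g\circ\phi\|\vee\|\phi-\mathrm{id}\|$, where $\phi$ runs over the increasing homeomorphisms of $[0,1]$. In particular $d(f,g)\le\|f-g\|$.\\
$U_j^\uparrow$ & The simplex $\{u:0\le u_1<\dots<u_j\le1\}$, whose Lebesgue measure $\Leb_j$ is $1/j!$.\\
$h_j$ & The map $(\R\setminus\{0\})^j\times U_j^\uparrow\to\D$ given by $h_j(z,u)(t)=\sum_{i=1}^jz_i\ind{u_i\le t}$.\\
$\D_{\le j}$ & The zero function together with the ranges of $h_1,\dots,h_j$.\\
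$\RV_\rho$ & Regularly varying functions or sequences of index $\rho$.
\end{tabular}
\end{center}

\subsection{Weak convergence and convergence in $\M$}

A set $A\subset\D$ is \emph{bounded away} from a closed set $\mathbb C$ if $\inf\{d(f,g):f\in A,\ g\in\mathbb C\}>0$. The Borel measures on $\D\setminus\mathbb C$ that are finite on all such sets form the space $\M(\D\setminus\mathbb C)$.

\begin{definition}[\citealp{LRR}]\label{def:M}
Convergence $m_n\to m$ in $\M(\D\setminus\mathbb C)$ means that
\[
 \limsup_{n\to\infty}m_n(F)\le m(F),\qquad \liminf_{n\to\infty}m_n(G)\ge m(G)
\]
whenever $F$ is closed, $G$ is open, and both are bounded away from $\mathbb C$.
\end{definition}

We use three textbook facts about weak convergence $V_n\Rightarrow V$ in a separable metric space \citep[Theorems 2.1, 2.7 and 3.1]{Billingsley}. First, the laws satisfy the two inequalities above for all closed and all open sets (the portmanteau theorem). Second, $h(V_n)\Rightarrow h(V)$ if $h$ is measurable and almost surely continuous at $V$. Third, $V_n'\Rightarrow V$ if the distance from $V_n'$ to $V_n$ tends to zero in probability.

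\subsection{Regular variation}

For $\alpha>0$ we write $Z\in\RV_{-\alpha}$ if $x\mapsto\P(|Z|>x)$ is in $\RV_{-\alpha}$ and $\P(Z>x)/\P(|Z|>x)$ has a limit $p\in[0,1]$ as $x\to\infty$. Let $\nu_\alpha$ be the measure on $\R\setminus\{0\}$ with $\nu_\alpha(x,\infty)=px^{-\alpha}$ and $\nu_\alpha(-\infty,-x)=(1-p)x^{-\alpha}$ for $x>0$. Comparing distribution functions shows that, for fixed $\eps>0$ and $\lambda\to\infty$,
\begin{equation}\label{eq:rv}
 \P\big(Z/\lambda\in\cdot\;\big|\;|Z|>\eps\lambda\big)\Rightarrow\eps^\alpha\,\nu_\alpha\big(\cdot\cap\{|z|>\eps\}\big).
\end{equation}
Every $f\in\RV_\rho$ satisfies $f(x)=x^{\rho+o(1)}$ \citep[Chapter 1]{BGT}. In particular $\E|Z|^s$ is finite for $0<s<\alpha$ and infinite for $s>\alpha$.

\section{Hidden large deviations of random walks}\label{sec:hld}

\subsection{Two bounds on partial sums}

In this subsection $Z_1,Z_2,\dots$ are any iid real random variables, $x>0$, and $Z_i'=Z_i\ind{|Z_i|\le x}$. The first bound is a standard one; compare \citet{vBE}. We derive it from Kolmogorov's inequality, which says that $\P(\max_{m\le n}|W_1+\dots+W_m|>y)\le y^{-2}\sum_{i\le n}\E W_i^2$ for independent centred $W_i$ and $y>0$.

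\begin{lemma}\label{lem:weak}
Let $0<s\le2$ and $\E|Z_1|^s<\infty$, with $\E Z_1=0$ if $s\ge1$. Then
\[
 \P(M_n>x)\le5nx^{-s}\,\E|Z_1|^s .
\]
\end{lemma}

\begin{proof}
Put $v=nx^{-s}\E|Z_1|^s$; we may assume $v\le1/2$. Then
\[
 n\P(|Z_1|>x)\le v,\qquad n\E(Z_1')^2\le vx^2,\qquad n|\E Z_1'|\le vx\le x/2 .
\]
The last bound holds because $x^{1-s}|Z_1|^s$ dominates $|Z_1'|$ when $s<1$, and dominates $|Z_1-Z_1'|$ when $s\ge1$, in which case $\E Z_1'=-\E(Z_1-Z_1')$. Kolmogorov's inequality now gives
\[
 \P(M_n>x)\le v+\P\Big(\max_{m\le n}\Big|\sum_{i\le m}(Z_i'-\E Z_i')\Big|>\frac x2\Big)\le v+4v.\qedhere
\]
\end{proof}

The second bound needs neither moments nor centring.

\begin{lemma}\label{lem:power}
Let $T_m=Z_1'+\dots+Z_m'$. For every integer $k\ge1$,
\[
 \P\Big(\max_{m\le n}|T_m|>2kx\Big)\le\P(M_n>x/2)^k .
\]
\end{lemma}

\begin{proof}
Write $g(y)=\P(\max_{m\le n}|T_m|>y)$ for $y\ge0$, and let $\tau$ be the first $m$ with $|T_m|>x$. Steps are at most $x$ in size, so $|T_\tau|\le2x$. To pass $y+2x$, the walk must therefore move by more than $y$ after time $\tau$. Since $\{\tau=l\}$ is independent of the steps after time $l$,
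\[
 g(y+2x)\le\sum_{l=1}^n\P(\tau=l)\,g(y)=g(x)\,g(y).
\]
Starting from $g(0)\le1$ we get $g(2kx)\le g(x)^k$. Finally, if $M_n\le x/2$, then $|Z_i|\le x$ for all $i\le n$, so $T_m=S_m$ for all $m\le n$. Hence $g(x)\le\P(M_n>x/2)$.
\end{proof}

\subsection{The random walk as an element of $\D$}

For $Z_1\in\RV_{-\alpha}$ and a positive sequence $\lambda_n$, set
\[
 Y_n(t)=S_{\lfloor nt\rfloor}/\lambda_n,\qquad a_n=n\P(|Z_1|>\lambda_n),\qquad \mu_j=(\nu_\alpha^j\times\Leb_j)\circ h_j^{-1}.
\]
The map $h_j$ is Borel, because evaluations generate the Borel sets of $\D$. It is continuous wherever $u_1>0$ and $u_j<1$. Indeed, for two such points the piecewise linear time change taking each $u_i$ to $u_i'$ gives
\[
 d\big(h_j(z,u),h_j(z',u')\big)\le\sum_i|z_i-z_i'|+\max_i|u_i-u_i'|.
\]

\begin{theorem}[\citealp{BD}]\label{thm:main}
Let $Z_1,Z_2,\dots$ be iid with $Z_1\in\RV_{-\alpha}$, $\alpha>0$, and with $\E Z_1=0$ if $\E|Z_1|<\infty$. Let $\lambda_n\in\RV_\rho$, where $\rho>1/2$ if $\E Z_1^2<\infty$ and $\alpha\rho>1$ otherwise. Then for every $j\ge1$, as $n\to\infty$,
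\begin{equation}\label{eq:main}
 a_n^{-j}\,\P(Y_n\in\cdot\,)\to\mu_j\quad\text{in }\M(\D\setminus\D_{\le j-1}).
\end{equation}
\end{theorem}

\begin{proof}
The hypotheses give $1/\rho<\min(\alpha,2)$; pick $s$ strictly between these two numbers. Then $\E|Z_1|^s<\infty$, and $\E Z_1=0$ if $s\ge1$. We have $n\lambda_n^{-s}=n^{1-s\rho+o(1)}$ and $a_n=n^{1-\alpha\rho+o(1)}$, and both exponents are negative. So $a_n\to0$, and by Lemma~\ref{lem:weak} there is a $\beta>0$ such that
\begin{equation}\label{eq:W}
 \P(M_n>\delta\lambda_n)=O(a_n^\beta)\quad\text{for every }\delta>0.
\end{equation}
Any positive $\beta<(s\rho-1)/(\alpha\rho-1)$ will do.

Let $A$ be a Borel set whose points are all at distance more than $r>0$ from $\D_{\le j-1}$. Fix an integer $k>j/\beta$ and put $\eps=r/(2k)$. Call step $i\le n$ \emph{large} if $|Z_i|>\eps\lambda_n$, and write $Y_n=J_n+R_n$, where $J_n$ collects the large steps and $R_n$ the others. The number $N$ of large steps is binomial with parameters $n$ and $\theta_n=\P(|Z_1|>\eps\lambda_n)$, and $n\theta_n\sim\eps^{-\alpha}a_n\to0$.

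\paragraph{1. Fewer than $j$ large steps.}
If $N<j$, then $J_n\in\D_{\le j-1}$, so $Y_n\in A$ forces $\|R_n\|>r=2k\eps$. By Lemma~\ref{lem:power} with $x=\eps\lambda_n$, and by \eqref{eq:W},
\[
 \P(Y_n\in A,\ N<j)\le\P(M_n>\eps\lambda_n/2)^k=O(a_n^{k\beta})=o(a_n^j).
\]

\paragraph{2. More than $j$ large steps.}
A union bound gives $\P(N>j)\le(n\theta_n)^{j+1}=o(a_n^j)$.

\paragraph{3. Exactly $j$ large steps.}
We have
\[
 \P(N=j)=\binom nj\theta_n^j(1-\theta_n)^{n-j}\sim c\,a_n^j,\qquad c=\frac{\eps^{-j\alpha}}{j!}.
\]
This constant $c$ is the mass that $\nu_\alpha^j\times\Leb_j$ gives to $B=\{(z,u):\min_i|z_i|>\eps,\ u\in U_j^\uparrow\}$. Let $V$ have as its law the restriction of $\nu_\alpha^j\times\Leb_j$ to $B$, divided by $c$.

Given $N=j$, the indices $I_1<\dots<I_j$ of the large steps form a uniformly chosen $j$-subset of $\{1,\dots,n\}$. The values of these steps are independent of the indices, and are iid with the law of $Z_1$ given $|Z_1|>\eps\lambda_n$. By \eqref{eq:rv} and the convergence of Riemann sums, conditionally on $N=j$,
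\[
 V_n:=\big((Z_{I_l}/\lambda_n)_{l\le j},\,(I_l/n)_{l\le j}\big)\Rightarrow V,
 \qquad\text{and hence}\qquad J_n=h_j(V_n)\Rightarrow h_j(V).
\]
For any fixed set of $j$ indices, the other steps form an independent walk of length $n-j$. Summing over these sets and using \eqref{eq:W}, we get for every $\delta>0$
\[
 \P(\|R_n\|>\delta,\ N=j)\le\binom nj\theta_n^j\,\P(M_n>\delta\lambda_n)=o\big(\P(N=j)\big).
\]
Since $d(Y_n,J_n)\le\|R_n\|$, it follows that $Y_n\Rightarrow h_j(V)$ conditionally on $N=j$.

\paragraph{4. The upper and lower bounds.}
Deleting the $i$th jump of $h_j(z,u)$ gives an element of $\D_{\le j-1}$ at distance at most $|z_i|$. Thus $h_j(z,u)\in A$ implies $\min_i|z_i|>r>\eps$, that is, $h_j^{-1}(A)\subset B$. Together with the three cases above, this yields
\[
 a_n^{-j}\,\P(Y_n\in A)=c\,\P(Y_n\in A\mid N=j)+o(1),\qquad
 \mu_j(A)=c\,\P(h_j(V)\in A)<\infty.
\]
The portmanteau theorem, applied to the conditional limit in step 3, gives the upper bound of Definition~\ref{def:M} when $A$ is closed and the lower bound when $A$ is open.
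\end{proof}

\begin{remark}
The exponent $\beta$ in \eqref{eq:W} may be very small. What matters is that it does not depend on $\delta$, so that $k$ can be chosen before $\eps$. The cut-off $\eps$ then stays fixed, and no further limit has to be taken.
\end{remark}

\section{Application to general scaling sequences}\label{sec:general}

Steps 1--4 above use only that $Z_1\in\RV_{-\alpha}$, that $a_n\to0$ (which forces $\lambda_n\to\infty$), and that \eqref{eq:W} holds. This leads to a characterization of the admissible scales. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:equiv}
Let $Z_1,Z_2,\dots$ be iid with $Z_1\in\RV_{-\alpha}$, and let $\lambda_n$ be any positive sequence with $a_n\to0$. The following are equivalent:
\begin{enumerate}
\item[(i)] the bound \eqref{eq:W} holds for some $\beta>0$;
\item[(ii)] the convergence \eqref{eq:main} holds for every $j\ge1$;
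\item[(iii)] the convergence \eqref{eq:main} holds for some $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have shown that (i) implies (ii), and (ii) contains (iii). Assume (iii), fix $\delta>0$, and put $m=\lfloor n/j\rfloor$ and $w_n=\P(M_m>\delta\lambda_n)$. Cut the steps into consecutive blocks of length $m$. For $n\ge j^2$, the first $j+1$ blocks cover the first $n$ steps, so
\[
 \P\big(M_n>(j+1)\delta\lambda_n\big)\le(j+1)w_n .
\]
By independence of the blocks, with probability at least $w_n^j$ the path $Y_n$ oscillates by more than $\delta$ on each of the $j$ intervals $[(l-1)m/n,\,lm/n]$, $1\le l\le j$. Any element of $\D_{\le j-1}$, after any time change, is constant on one of these intervals. On this event $Y_n$ therefore lies in the closed set $F=\{f:d(f,\D_{\le j-1})\ge\delta/2\}$. By (iii), $w_n^j\le\P(Y_n\in F)=O(a_n^j)$. Hence $w_n=O(a_n)$, and since $\delta$ is arbitrary, \eqref{eq:W} holds with $\beta=1$.
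\end{proof}

\begin{remark}
Let $\lambda_n\uparrow\infty$ and $S_n/\lambda_n\to0$ in probability. If $\alpha=2$, assume also that $\lambda_n/n^{1/2+\eta}\to\infty$ for some $\eta>0$. If $\alpha>2$, assume also that $\lambda_n/\sqrt{n\log n}\to\infty$. Under these conditions Theorem 2.1 of \citet{HLMS} gives the one-jump principle, and in particular $a_n\to0$ and \eqref{eq:W} with $\beta=1$. By Theorem~\ref{thm:equiv}, all the hidden principles then hold too. An example outside the range of Theorem~\ref{thm:main} is $\lambda_n=\sqrt n\log n$ for centred steps with $\alpha>2$.
\end{remark}

\section{Conclusion and further remarks}\label{sec:conclusion}

For regularly varying steps, the whole sequence of hidden large deviation principles follows from a weak law of large numbers whose error is at most some fixed power of $a_n$, and each principle implies such a law. The results of \citet{BD} on walks with drift and on buffered queues use their main theorem only through its statement, and we have not revisited them.

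Lemma~\ref{lem:power} relies only on the triangle inequality and on the walk starting afresh at a first passage time. It therefore holds for steps in any separable normed space. It would be interesting to know how far the same argument carries for dependent steps with a regeneration structure.

\end{document}
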